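\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\diam}{\operatorname{diam}}

\title{A fractal analogue of Erd\H{o}s' $k$-Sperner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{chain} is a subset of $\R^n$ that is totally ordered by the coordinatewise order. Let $A\subset[0,1]^n$ be a Borel set that meets every chain in a set of $s$-dimensional Hausdorff measure at most $\beta$. Mitsis, Pelekis and Vlas\'ak found the largest possible value of $\Ha^{n-1+s}(A)$ when $s=1$, and asked for it in general. We show that, for all $n\ge2$, $0<s<1$ and $\beta\ge0$, the sharp bound is
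\[
\Ha^{n-1+s}(A)\le\gamma_{n,s}\,\sigma_{n,s}\,\beta\, ,
\]
where $\gamma_{n,s}$ is the best constant in the classical inequality for the Hausdorff measure of a cylinder, and $\sigma_{n,s}$ is the supremum of a weighted area over monotone surfaces. The product of these constants is less than $3n^{1-3s/2}$, which is its correct order up to an absolute factor. We compute $\sigma_{n,s}$ exactly for $n=2$ and asymptotically for large $n$. For $s=1$ we strengthen the theorem of Mitsis, Pelekis and Vlas\'ak to an LYM inequality and show that the optimal set is unique.
\end{abstract}

\noindent\emph{Keywords}: chains; $k$-Sperner families; Hausdorff measure; LYM inequality; bounded variation

\noindent\emph{MSC (2020)}: 05D05; 28A78; 26B30

\section{Prologue, related work and main results}

Let $n\ge2$ and $[n]=\{1,\ldots,n\}$. For $x,y\in\R^n$, the notation $x\le y$ means that $x_i\le y_i$ for every $i\in[n]$. A \emph{chain} is a set any two points of which are comparable in this order. The sum, the smallest and the largest of the coordinates of $x$ are denoted $\Sigma(x)$, $\min x$ and $\max x$, the Euclidean norm is $|x|$, and $\1=(1,\ldots,1)$. We write $\Le^n$ for Lebesgue measure and $\Ha^t$ for Hausdorff outer measure. The latter has its usual normalisation, in which a covering set $U$ contributes
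\[
\alpha_t(\diam U)^t,\quad\text{ where }\quad\alpha_t=\frac{(\pi/4)^{t/2}}{\Gamma(1+t/2)}\, .
\]

Our starting point is Erd\H{o}s' extension of Sperner's theorem.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]
If $A\subset\{0,1\}^n$ has at most $k$ points on each chain, then the cardinality of $A$ is at most the sum of the $k$ largest numbers among $\binom n0,\ldots,\binom nn$.
\end{theorem}

Building on work of Engel~\cite{Engel}, Mitsis, Pelekis and Vlas\'ak obtained a version for the solid cube. For $\kappa\in(0,n]$ put
\[
A_\kappa^\ast=\left\{x\in[0,1]^n:\frac{n-\kappa}2\le\Sigma(x)\le\frac{n+\kappa}2\right\}.
\]

\begin{theorem}[Mitsis, Pelekis and Vlas\'ak~\cite{MPV}]\label{mpv}
If $A\subset[0,1]^n$ is Lebesgue measurable and $\Ha^1(A\cap C)\le\kappa$ for each chain $C$, then $\Le^n(A)\le\Le^n(A^\ast_\kappa)$.
\end{theorem}

They asked for the extension of their theorem to fractional dimensions.

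\begin{problem}[{\cite[Problem~5.2]{MPV}}]\label{prbl}
Given $s\in[0,1]$ and $\beta\ge0$, find the best upper bound on $\Ha^{n-1+s}(A)$ over measurable sets $A\subset[0,1]^n$ of Hausdorff dimension $n-1+s$ such that
\begin{equation}\label{hyp}
\Ha^s(A\cap C)\le\beta\quad\text{ for each chain } C .
\end{equation}
\end{problem}

Theorem~\ref{mpv} is the case $s=1$. The case $s=0$, where we may take $\beta$ to be an integer $k$, is also settled. Engel, Mitsis, Pelekis and Reiher~\cite{EMPR} proved the bound $n$ for $k=1$, and Pelekis and Vlas\'ak~\cite{PV} deduced the bound $kn$. That these bounds are attained in every dimension was shown by Janzer~\cite{Janzer} and Campbell~\cite{Campbell}, respectively. Dong and Mu~\cite{DM} recently proved sharp projection inequalities for $s=0$ in general cone orders.

For $0<s<1$ we know of no earlier finite bound, even when $\beta=0$. Marstrand's slicing theorem~\cite{Marstrand} provides lines that meet a planar Borel set of positive $\Ha^{1+s}$-measure in dimension at least $s$. However, it does not say that these slices have positive $\Ha^s$-measure, a question that is delicate already for self-similar sets (see~\cite{Kempton}).

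This article treats the whole range $0<s<1$. The method is easiest to see when $s=1$, where it gives a stronger form of Theorem~\ref{mpv} analogous to the LYM inequality (see~\cite{Lubell}). Let $\rho_n$ be the density of the sum of $n$ independent random variables that are uniform on $[0,1]$. It is symmetric about $n/2$ and strictly increasing on $[0,n/2]$.

\begin{theorem}\label{lym}
Let $A$ be as in Theorem~\ref{mpv}. Then
\begin{equation}\label{lym_eq}
\int_A\frac{dx}{\rho_n(\Sigma(x))}\le\kappa\, .
\end{equation}
Consequently, with $r=\rho_n(\frac{n-\kappa}2)$,
\begin{equation}\label{stab}
\Le^n(A)+\int_{A\triangle A^\ast_\kappa}\left|1-\frac r{\rho_n(\Sigma(x))}\right|dx\le\Le^n(A^\ast_\kappa)\, ,
\end{equation}
and $A^\ast_\kappa$ is the only optimal set in Theorem~\ref{mpv}, up to Lebesgue null sets.
\end{theorem}

For $0<s<1$ the answer involves two constants. The first compares a subset of the line with the cylinder over it, a topic that goes back to Besicovitch and Moran~\cite{BM}.

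\begin{definition}[Cylinder constant]
Let
\[
\gamma_{n,s}=\sup_K\frac{\Ha^{n-1+s}(K\times[0,1]^{n-1})}{\Ha^s(K)}\, ,
\]
where $K$ ranges over the compact subsets of $\R$ with $0<\Ha^s(K)<\infty$.
\end{definition}

The second constant plays the role of the middle binomial coefficient. A set $E\subset\R^n$ is an \emph{up-set} if $x\in E$ and $x\le y$ imply $y\in E$. The boundary of an up-set other than $\emptyset$ and $\R^n$ will be called a \emph{monotone surface}. It is a Lipschitz graph in the direction $\1$, and at almost every point it has a unit normal $u\ge\0$.

\begin{definition}[Surface constant]
Let $\sigma_{n,s}=\sup_S I_s(S)$, where $S$ ranges over the monotone surfaces and
\[
I_s(S)=\int_{S\cap(0,1)^n}(\min u)^s\,d\Ha^{n-1}\, .
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $0<s<1$ and $\beta\ge0$. Every Borel set $A\subset[0,1]^n$ that satisfies~\eqref{hyp} has
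\[
\Ha^{n-1+s}(A)\le\gamma_{n,s}\,\sigma_{n,s}\,\beta\, .
\]
The bound is sharp: for every $\beta>0$ there are compact sets $A\subset[0,1]^n$ of dimension $n-1+s$ that satisfy~\eqref{hyp} and whose measure is arbitrarily close to it.
\end{theorem}

In particular, a Borel set of positive $\Ha^{n-1+s}$-measure contains a chain of positive $\Ha^s$-measure. We have read ``measurable'' in Problem~\ref{prbl} as ``Borel''. Lebesgue measurability is automatic for sets of dimension less than $n$, and under the continuum hypothesis it does not suffice for any finite bound (see Section~\ref{conclusion}).

We do not have a closed formula for $\gamma_{n,s}$, nor for $\sigma_{n,s}$ when $n\ge3$. Our last result determines their size.

\begin{theorem}\label{constants}
Let $0<s<1$.
\begin{itemize}
\item[(i)] $\gamma_{n,s}$ is non-decreasing in $n$, and $1\le\gamma_{n,s}\le\Gamma(1+\frac s2)(2e/s)^{s/2}\le\sqrt{\pi e/2}$.
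\item[(ii)] $\displaystyle\sigma_{2,s}=2\max_{0\le t\le1}\frac{t^s(1+t^2)^{(1-s)/2}}{1+t}$. This equals $2^{(1-s)/2}$ if $s\ge3-2\sqrt2$.
\item[(iii)] As $n\to\infty$ we have, uniformly in $s$,
\[
\sigma_{n,s}=(1+o(1))\,\Gamma(1+s)\left(\frac6\pi\right)^{s/2}(1-s)^{(1-s)/2}\,n^{1-3s/2}\, .
\]
\item[(iv)] There is an absolute constant $c>0$ such that $c\,n^{1-3s/2}\le\gamma_{n,s}\sigma_{n,s}<3n^{1-3s/2}$.
\end{itemize}
\end{theorem}

The hyperplanes $\{\Sigma=t\}$, from which $A^\ast_\kappa$ and the examples of~\cite[Theorem~5.1]{MPV} are built, only give $I_s=O(n^{-s/2})$. They are therefore far from optimal when $s<1$ and $n$ is large.

\subsection{Organisation}

Section~\ref{sec:lym} introduces the height function of a set and proves Theorem~\ref{lym}. In Section~\ref{sec:main} we prove Theorem~\ref{main} by comparing Hausdorff measure on $A$ with the derivative of the height function. The argument starts from a rough form of the theorem, Lemma~\ref{key}, which is proved in Section~\ref{sec:key} by a greedy construction on a grid. Theorem~\ref{constants} is proved in Section~\ref{sec:constants}, and Section~\ref{conclusion} contains two remarks and a problem.

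\section{Proof of Theorem~\ref{lym}}\label{sec:lym}

Let $k\ge1$. A function $h:\R^k\to[0,b]$ is \emph{monotone} if $x\le y$ implies $h(x)\le h(y)$. Such a function is Lebesgue measurable, and its distributional derivatives $D_ih$ are non-negative Radon measures. So $h$ has locally bounded variation, and we write $Dh=u\,|Dh|$, where $u\ge\0$ is a Borel field of unit vectors. For a vector $p\ge\0$ and $0<s\le1$ put
\[
\Phi_s(p)=|p|^{1-s}(\min p)^s\, .
\]
Let $\varphi_\delta$ be a standard mollifier, and let $h_\delta=h*\varphi_\delta+\delta\Sigma$. This function is smooth, has positive partial derivatives, and maps $[0,1]^k$ into $[0,b+k\delta]$. On any open ball whose boundary is $|Dh|$-null, the measures $\nabla h_\delta\,\Le^k$ converge weakly to $Dh$, and the total masses of their variations converge as well. Reshetnyak's continuity theorem~\cite[Theorem~2.39]{AFP} therefore gives
\begin{equation}\label{resh}
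\int\zeta\,(\min u)^s\,d|Dh|=\lim_{\delta\to0}\int\zeta\,\Phi_s(\nabla h_\delta)\,dx\quad\text{ for all }\zeta\in C_c(\R^k).
\end{equation}

\begin{lemma}\label{lym_fun}
If $h:\R^k\to[0,b]$ is monotone, then $\displaystyle\int_{(0,1)^k}\frac{\min u}{\rho_k\circ\Sigma}\,d|Dh|\le b$.
\end{lemma}

\begin{proof}
For $0<t<k$ let $P_t$ be the uniform probability measure on $[0,1]^k\cap\{\Sigma=t\}$. Efron's theorem~\cite{Efron} states that the conditional expectation of a monotone function of independent variables with log-concave densities, given their sum, is non-decreasing in that sum. Thus $P_{t+\eta}$ stochastically dominates $P_t$ for $0<t<t+\eta<k$. By Strassen's theorem~\cite{Strassen}, there are random points $X\le X'$ with laws $P_t$ and $P_{t+\eta}$.

Let $g$ be smooth and monotone. Since $\Sigma(X'-X)=\eta$, we have $g(X')-g(X)\ge\eta\min\nabla g(X)-O(\eta^2)$, uniformly in $t$. Put $\bar g(t)=\int g\,dP_t$, take expectations and integrate over $t$. We get
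\[
\eta\int_0^{k-\eta}\!\!\int\min\nabla g\,dP_t\,dt-O(\eta^2)\le\int_{k-\eta}^k\bar g-\int_0^\eta\bar g\le\eta\,(g(\1)-g(\0))\, .
\]
Dividing by $\eta$ and letting $\eta\to0$ yields
\[
\int_{(0,1)^k}\frac{\min\nabla g}{\rho_k\circ\Sigma}\,dx=\int_0^k\!\!\int\min\nabla g\,dP_t\,dt\le g(\1)-g(\0)\, .
\]
Now take $g=h_\delta$ and use~\eqref{resh} with $s=1$, for functions $\zeta\in C_c((0,1)^k)$ that increase to $1/(\rho_k\circ\Sigma)$.
\end{proof}

Suppose that $0<s\le1$ and that $A$ satisfies~\eqref{hyp}. The \emph{height function} of $A$ is defined on $\R^n$ by
\[
h(x)=\sup\{\Ha^s(C):C\subset A\text{ is a compact chain, and }z\le x\text{ for all }z\in C\}\, .
\]
This is the device behind Mirsky's theorem~\cite{Mirsky}. For $s=1$, similar functions are used by Alberti, Cs\"ornyei and Preiss~\cite{ACP}. The function $h$ is monotone and takes values in $[0,\beta]$. For $x\le y$ let $[x,y]=\{z:x\le z\le y\}$. A chain below $x$ and a chain in $[x,y]$ share at most one point, and their union is a chain. Hence
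\begin{equation}\label{height}
h(y)-h(x)\ge\Ha^s(C)\quad\text{ for every compact chain }C\subset A\cap[x,y].
\end{equation}

We now prove Theorem~\ref{lym}. For~\eqref{lym_eq} we may take $A$ compact, by inner regularity. Let $h$ be its height function for $s=1$, and let $e_1,\ldots,e_n$ be the standard basis. By~\eqref{height},
\[
h(x+te_i)-h(x)\ge\int_0^t\chi_A(x+\tau e_i)\,d\tau\quad\text{ for all } x\in\R^n,\ t>0 .
\]
Dividing by $t$ and letting $t\to0$ in the sense of distributions, we find that $u_i|Dh|\ge\chi_A\Le^n$ for each $i$. So $(\min u)|Dh|\ge\chi_A\Le^n$, and Lemma~\ref{lym_fun} gives~\eqref{lym_eq}.

The function $w=1-r/(\rho_n\circ\Sigma)$ is positive almost everywhere on $A^\ast_\kappa$ and negative almost everywhere on the rest of the cube. Also, $A^\ast_\kappa$ gives equality in~\eqref{lym_eq}. Therefore
\[
\int_{A\triangle A^\ast_\kappa}|w|=\int_{A^\ast_\kappa}w-\int_Aw\le\big(\Le^n(A^\ast_\kappa)-r\kappa\big)-\big(\Le^n(A)-r\kappa\big)\, .
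\]
This proves~\eqref{stab}, and uniqueness follows because $w\ne0$ almost everywhere.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}

From now on $0<s<1$, $m=n-1$ and $d=m+s$. The following lemma is the combinatorial core of the argument. We postpone its proof to Section~\ref{sec:key}.

\begin{lemma}\label{key}
There is $c_1=c_1(n,s)>0$ with the following property. Let $A$ be a compact subset of a cube $[a,a+r\1]$, and let $\mu$ be a Borel measure on $A$ such that $\mu(U)\le(\diam U)^d$ for all Borel sets $U$. Then $A$ contains a compact chain $C$ with $\Ha^s(C)\ge c_1r^{-m}\mu(A)$.
\end{lemma}

We first describe the cylinder constant in terms of measures. Call a Radon measure $\nu$ on $\R$ \emph{admissible} (in dimension $n$) if
\[
(\nu\times\Le^m)(U)\le\alpha_d(\diam U)^d\quad\text{ for all Borel sets }U\subset\R\times\R^m ,
\]
and let $\gamma^\ast=\gamma^\ast_{n,s}$ be the supremum of $\nu([0,1])/\alpha_s$ over all admissible $\nu$. It will turn out that $\gamma^\ast=\gamma_{n,s}$. Restrictions and averages of admissible measures are admissible. So is $r^s$ times the image of an admissible measure under a similarity of ratio $r$. In particular,
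\begin{equation}\label{interval}
\nu(J)\le\gamma^\ast\alpha_s(\diam J)^s\quad\text{ for every admissible $\nu$ and every bounded interval }J .
\end{equation}

The first part of the next lemma is a form of the product inequality of Ernst and Freilich~\cite{EF}.

\begin{lemma}\label{adm}
The measure $\nu_0=\alpha_s\chi_{[0,1]}\Le^1$ is admissible, and $\gamma^\ast_{n,s}$ is non-decreasing in $n$. Moreover, $1\le\gamma^\ast_{n,s}\le G(s)\le G(1)=\sqrt{\pi e/2}$, where $G(t)=\Gamma(1+\frac t2)(2e/t)^{t/2}$.
\end{lemma}

\begin{proof}
Suppose that a measure $\lambda$ on $\R^k$ satisfies $\lambda(U)\le\alpha_t(\diam U)^t$ for all Borel $U$. Let $U\subset\R^k\times\R$ be compact, with diameter $R$, and let $\ell(x)$ be the length of its fibre over $x\in\R^k$. Two fibres of length greater than $\tau$ contain points, one in each, whose last coordinates differ by more than $\tau$. So $\{\ell>\tau\}$ has diameter at most $\sqrt{R^2-\tau^2}$, and
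\[
(\lambda\times\Le^1)(U)=\int_0^R\lambda(\{\ell>\tau\})\,d\tau\le\alpha_t\int_0^R(R^2-\tau^2)^{t/2}\,d\tau=\alpha_{t+1}R^{t+1}.
\]
Thus admissibility in dimension $n$ implies admissibility in dimension $n+1$. Since $\nu_0(U)\le\alpha_s(\diam U)^s$, it also follows that $\nu_0$ is admissible, and so $\gamma^\ast\ge1$.

Next, test admissibility on $[0,1]\times B$, where $B\subset\R^m$ is a ball of diameter $\sqrt{m/s}$. This set has diameter $\sqrt{d/s}$, and so
\[
\gamma^\ast\le\frac{\alpha_d\,d^{d/2}}{\alpha_m m^{m/2}\,\alpha_ss^{s/2}}=\frac{G(m)G(s)}{G(d)}\, .
\]
Finally, $G$ is increasing, because $(\log\Gamma)'(1+x)\ge\log\Gamma(1+x)-\log\Gamma(x)=\log x$.
\end{proof}

Covering by cubes shows that $\Ha^d(K\times[0,1]^m)$ is at most a constant multiple of $\Ha^s(K)$, so $\gamma_{n,s}$ is finite.

\begin{lemma}\label{cantor}
We have $\gamma_{n,s}\ge\gamma^\ast$.
\end{lemma}

\begin{proof}
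Fix $\eps\in(0,1)$. There is an admissible measure $\nu$ on $[0,1]$, of mass $M\ge(1-\eps)\gamma^\ast\alpha_s$, with a density that lies between $1/b$ and $b$ for some $b>1$. To obtain it, rescale a nearly optimal measure to $[0,1-\delta]$, average its translates over $[0,\delta]$, and take a convex combination with $\nu_0$ in which $\nu_0$ has small weight.

For large $N$, divide $[0,1]$ into intervals $J_j=[t_{j-1},t_j]$, $j\in[N]$, of $\nu$-measure $M/N$. Their lengths lie between $\ell=M/(bN)$ and $\eta=bM/N$. Put $r=N^{-1/s}$. As $s<1$, we may assume that $r\le\ell/2$. Let $K$ be the self-similar set generated by the maps $\psi_j(t)=t_{j-1}+rt$, and let $\lambda$ be the self-similar measure on $K$ with equal weights and total mass $M$. The pieces $\psi_j(K)\subset J_j$ are at distance at least $\ell/2$ from each other, $\lambda$ has no atoms, and $\lambda(J_j)=\nu(J_j)$. The natural covers give $\Ha^s(K)\le\alpha_s$.

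We claim that, when $N$ is large, every compact $U\subset K\times\R^m$ satisfies
\begin{equation}\label{almost}
(\lambda\times\Le^m)(U)\le(1+\eps)\,\alpha_dR^d,\quad\text{ where }R=\diam U .
\end{equation}
This is trivial if the projection of $U$ to $K$ has at most one point. If the projection lies in a single piece $\psi_j(K)$, magnify $U$ by $(t,y)\mapsto(\psi_j^{-1}(t),y/r)$; both sides of~\eqref{almost} are multiplied by $r^{-d}$. So we may assume that the projection meets two pieces, and then $R\ge\ell/2$.

The projection now meets at most $R/\ell+2\le5R/\ell$ of the intervals $J_j$. Hence the left side of~\eqref{almost} is at most $5bR^{m+1}$. This proves~\eqref{almost} if $R\le R_0:=(\alpha_d/(5b))^{1/(1-s)}$. If $R>R_0$, let $U'=U+([-\eta,\eta]\times\{\0\})$. For each $y\in\R^m$, an interval $J_j$ that meets the section of $U$ at $y$ is contained in the section of $U'$ at $y$. Thus
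\[
(\lambda\times\Le^m)(U)\le(\nu\times\Le^m)(U')\le\alpha_d(R+2\eta)^d .
\]
Since $R_0$ does not depend on $N$ and $\eta\to0$, the claim follows.

By~\eqref{almost}, $\Ha^d(K\times[0,1]^m)\ge M/(1+\eps)$. In particular $\Ha^s(K)>0$, and $\gamma_{n,s}\ge\frac{1-\eps}{1+\eps}\gamma^\ast$.
\end{proof}

We turn to the surface constant. Call a monotone surface \emph{smooth} if it is the zero set of a smooth function on $\R^n$ with positive partial derivatives.

\begin{lemma}\label{coarea}
The supremum defining $\sigma_{n,s}$ may be restricted to smooth surfaces. For every monotone $h:\R^n\to[0,b]$ we have
\[
\int_{(0,1)^n}(\min u)^s\,d|Dh|\le\sigma_{n,s}\,b\, .
\]
\end{lemma}

\begin{proof}
Let $\sigma'$ be the supremum over smooth surfaces. The coarea formula gives
\[
\int_{(0,1)^n}\Phi_s(\nabla h_\delta)\,dx=\int_0^{b+n\delta}I_s(\{h_\delta=t\})\,dt\le\sigma'(b+n\delta)\, .
\]
By~\eqref{resh}, the stated inequality holds with $\sigma'$ in place of $\sigma_{n,s}$. Applying it to indicator functions of up-sets shows that $\sigma_{n,s}\le\sigma'$.
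\end{proof}

The next lemma is a local form of the upper bound. Lemma~\ref{key} will show that $\Ha^d$ on $A$ is absolutely continuous with respect to $|Dh|$. This forces it to resemble a cylinder at small scales, which lets us recover the sharp constant. The blow-up in Step~3 is a standard technique for functions of bounded variation (see~\cite[Chapter~3]{AFP}).

\begin{lemma}\label{local}
Let $A\subset[0,1]^n$ be a Borel set, and let $h:\R^n\to[0,\beta]$ be a monotone function that satisfies~\eqref{height}. Then
\[
\Ha^d(A)\le\gamma^\ast\int_A(\min u)^s\,d|Dh|\, .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} Condition~\eqref{height} passes to subsets of $A$. By a theorem of Davies~\cite{Davies}, the $\Ha^d$-measure of a Borel set is the supremum of the measures of its compact subsets of finite measure. So we may assume that $A$ is compact and $\Ha^d(A)<\infty$.

Fix $\eps>0$. Let $A_j$ be the set of those $x\in A$ such that $\Ha^d(A\cap U)\le(1+\eps)\alpha_d(\diam U)^d$ for all open $U\ni x$ of diameter less than $1/j$. These sets are compact and increase with $j$. Their union has full measure in $A$, since the upper convex density of $A$ is $1$ almost everywhere on $A$ (see~\cite[Theorem~2.3]{Falconer}). It is therefore enough to prove the lemma with an extra factor $1+\eps$, assuming that $A$ is compact and that the restriction $\mu$ of $\Ha^d$ to $A$ satisfies, for some $r_0>0$,
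\begin{equation}\label{frostman}
\mu(U)\le(1+\eps)\,\alpha_d(\diam U)^d\quad\text{ whenever }\diam U<r_0 .
\end{equation}

\emph{Step 2: absolute continuity.} Let $Q=[a,a+r\1]$, where $r\sqrt n<r_0$. Apply Lemma~\ref{key} to the restriction of $\mu/((1+\eps)\alpha_d)$ to $A\cap Q$. By~\eqref{height} and monotonicity,
\[
\mu(Q)\le c_2\,r^m\big(h(a+r\1)-h(a)\big)\le c_2\int_Q\frac{h(x+r\1)-h(x-r\1)}r\,dx\, ,
\]
with $c_2$ independent of $Q$. Let $\zeta\ge0$ be smooth and compactly supported. Multiply by $\min_Q\zeta$, sum over the cubes of a grid of mesh $r$, and let $r\to0$. This gives $\int\zeta\,d\mu\le2c_2\sum_i\int\zeta\,dD_ih$. Hence $\mu=\theta\,|Dh|$ for a Borel function $\theta\ge0$.

Call $x\in A$ \emph{good} if $\theta(x)>0$ and $x$ is a Lebesgue point of both $\theta$ and $u$ with respect to $|Dh|$. By the Besicovitch differentiation theorem, $\mu$-almost every point is good.

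\emph{Step 3: blow-up.} We claim that for each good point $x$ and each unit vector $v\ge\0$,
\begin{equation}\label{growth}
\limsup_{\substack{a,b\ge0\\0<a+b\to0}}\frac{h(x+bv)-h(x-av)}{\alpha_s(a+b)^s}\le\frac{(1+\eps)\,\gamma^\ast\,(u(x)\cdot v)^s}{\theta(x)}\, .
\end{equation}
Write $u_0=u(x)$ and $\theta_0=\theta(x)$. For small $r$ we have $|Dh|(B(x,r))\le2\mu(B(x,r))/\theta_0=O(r^d)$. Since $x$ is a Lebesgue point, it follows that
\begin{equation}\label{flat}
\big|Dh-\theta_0^{-1}u_0\,\mu\big|(B(x,r))=o(r^d)\, .
\end{equation}
Choose $a_j,b_j$ along which the upper limit in~\eqref{growth} is approached. Put $r_j=a_j+b_j$, and assume, as we may, that $a_j/r_j\to t\in[0,1]$. Define
\[
H_j(y)=r_j^{-s}h(x+r_jy)-k_j\quad\text{ and }\quad\mu_j(U)=r_j^{-d}\mu(x+r_jU)\, ,
\]
where the constant $k_j$ gives $H_j$ mean zero on the unit ball. We have $DH_j(U)=r_j^{-d}Dh(x+r_jU)$, so $|DH_j|$ and $\mu_j$ are bounded on each ball. By the Poincar\'e inequality and compactness in $BV$ (see~\cite[Theorem~3.23]{AFP}), we may pass to a subsequence such that $H_j\to H$ in $L^1_{\rm loc}$ and almost everywhere, and $\mu_j\to\mu_\infty$ vaguely.

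By~\eqref{flat}, $DH=\theta_0^{-1}u_0\,\mu_\infty$. Hence $H(y)=g(u_0\cdot y)$ almost everywhere, for a non-decreasing function $g$. Moreover $\mu_\infty=\theta_0\,Dg\times\Le^m$ with respect to the splitting $\R u_0\oplus u_0^\perp$. The inequality in~\eqref{frostman} passes to $\mu_\infty$ for all bounded open sets, and so for all Borel sets. Thus $\theta_0\,Dg/(1+\eps)$ is admissible, and~\eqref{interval} gives
\begin{equation}\label{holder}
g(\tau')-g(\tau)\le(1+\eps)\,\theta_0^{-1}\gamma^\ast\alpha_s(\tau'-\tau)^s\quad\text{ for all }\tau\le\tau' .
\end{equation}
In particular $g$ is continuous.

If $y_j\to y$, then $H_j(y_j)\to g(u_0\cdot y)$. Indeed, there are points of convergence $y^-$ and $y^+$, arbitrarily close to $y$, that lie strictly below and strictly above $y$ in every coordinate, and eventually $H_j(y^-)\le H_j(y_j)\le H_j(y^+)$. The left side of~\eqref{growth} is therefore equal to
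\[
\alpha_s^{-1}\big(g((1-t)\,u_0\cdot v)-g(-t\,u_0\cdot v)\big)\, ,
\]
and~\eqref{holder} proves the claim.

\emph{Step 4: slicing.} Fix a unit vector $v$ with positive coordinates and a number $\lambda\in(0,1)$. Let $Y$ be a compact set of good points at which the right side of~\eqref{growth} is less than $\lambda$. We show that $\mu(Y)=0$.

For $y\in v^\perp$ let $Y_y=\{t:y+tv\in Y\}$, and let $\omega_y$ be the Stieltjes measure of the bounded non-decreasing function $t\mapsto h(y+tv)$. The line $y+\R v$ is a chain. So~\eqref{height} gives $\Ha^s(Y_y\cap J)\le\omega_y(J)$ for every open interval $J$, and by outer regularity $\Ha^s(Y_y)\le\omega_y(Y_y)$.

On the other hand, let $Y_{y,k}$ be the set of those $t\in Y_y$ such that $\omega_y(J)\le\lambda\alpha_s(\diam J)^s$ for all open intervals $J\ni t$ shorter than $1/k$. These closed sets increase to $Y_y$, by~\eqref{growth}. Covering them by short open intervals gives $\omega_y(Y_{y,k})\le\lambda\Ha^s(Y_y)$. Altogether,
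\[
\omega_y(Y_y)\le\lambda\,\Ha^s(Y_y)\le\lambda\,\omega_y(Y_y)<\infty\, ,
\]
so $\omega_y(Y_y)=0$. By Fubini's theorem, the measure $v\cdot Dh$ is the integral of the measures $\omega_y$. Hence
\[
\int_Yu\cdot v\,d|Dh|=\int_{v^\perp}\omega_y(Y_y)\,dy=0\, .
\]
As $u\cdot v>0$, we get $|Dh|(Y)=0$, and so $\mu(Y)=0$.

It follows that $\theta\le(1+\eps)\gamma^\ast(u\cdot v)^s$ holds $\mu$-almost everywhere. It then holds $|Dh|$-almost everywhere, being trivial where $\theta=0$. Let $v$ run through a sequence tending to $e_i$, for each $i$ in turn. We obtain $\theta\le(1+\eps)\gamma^\ast(\min u)^s$ almost everywhere, and integration over $A$ completes the proof.
\end{proof}

It remains to construct large sets. We place a thin cylinder along each of many small pieces of a surface, in such a way that no chain visits two of them.

\begin{lemma}\label{construction}
Let $\beta>0$ and $0<\xi<\gamma_{n,s}\sigma_{n,s}$. There is a compact set $A\subset[0,1]^n$ that satisfies~\eqref{hyp} and has $\Ha^d(A)\ge\xi\beta$.
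\end{lemma}

\begin{proof}
By Lemma~\ref{coarea}, we can choose a smooth monotone surface $S=\{F=0\}$ and a compact set $K_0$, with $0<\Ha^s(K_0)<\infty$, such that $\gamma_0I_s(S)>\xi$, where $\gamma_0=\Ha^d(K_0\times[0,1]^m)/\Ha^s(K_0)$. The Borel measure $P\mapsto\Ha^d(K_0\times P)$ on $\R^m$ is locally finite and translation invariant, so it is a multiple of $\Le^m$.

Let $K$ be a union of $N$ disjoint homothetic copies of $K_0$, each of $\Ha^s$-measure $\beta/N$. Then $\Ha^s(K)=\beta$ and, by scaling,
\begin{equation}\label{cyl}
\Ha^d(aK\times P)=\gamma_0\,a^s\beta\,\Le^m(P)\quad\text{ for all $a>0$ and compact }P\subset\R^m .
\end{equation}
The diameters of the copies add up to $O(N^{1-1/s})$. So we can arrange that $K\subset[0,\eta]$, for any prescribed $\eta>0$.

Fix $\eps>0$. Given $x_0\in S\cap(0,1)^n$, let $\Psi=(F/|\nabla F(x_0)|,\pi)$, where $\pi$ is the orthogonal projection onto $\nabla F(x_0)^\perp\cong\R^m$. The derivative of $\Psi$ at $x_0$ is an isometry. Hence there are an open ball $B\subset(0,1)^n$ about $x_0$ and a number $a>0$ such that:
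\begin{itemize}
\item[(a)] $\Psi$ is a $(1+\eps)$-bi-Lipschitz map of $B$ onto an open set;
\item[(b)] all partial derivatives of the first component of $\Psi$ are at least $a$ on $B$;
\item[(c)] the unit normal of $S$ satisfies $\min u\le(1+\eps)a$ on $S\cap B$.
\end{itemize}
By inner regularity, we can choose finitely many such triples $(\Psi_j,B_j,a_j)$ and disjoint compact sets $S_j\subset S\cap B_j$ that together carry at least a proportion $1-\eps$ of the integral $I_s(S)$. Write $\Psi_j(S_j)=\{0\}\times P_j$. For small $\eta$ we have $a_jK\times P_j\subset\Psi_j(B_j)$, and we set
\[
A_j=B_j\cap\Psi_j^{-1}(a_jK\times P_j)\quad\text{ and }\quad A=\bigcup_jA_j\, .
\]

Distinct points of $S$ are incomparable, and incomparability is an open condition. Each $A_j$ is compact and lies within distance $O(\eta)$ of $S_j$. By compactness, if $\eta$ is small then no point of $A_j$ is comparable with a point of $A_k$ for $j\ne k$. So the sets $A_j$ are disjoint, and a chain $C$ meets at most one of them, say $A_j$.

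Let $f$ be the first component of $\Psi_j$ divided by $a_j$. For $x\le y$ in $B_j$, condition~(b) gives $f(y)-f(x)\ge\Sigma(y-x)\ge|y-x|$. As in~\cite[Theorem~5.1]{MPV}, it follows that $A_j\cap C$ is a $1$-Lipschitz image of a subset of $K$. Hence~\eqref{hyp} holds. Finally, (a), (c) and~\eqref{cyl} give
\[
\Ha^d(A)\ge(1+\eps)^{-d}\gamma_0\beta\sum_ja_j^s\,\Le^m(P_j)\ge(1+\eps)^{-2d}(1-\eps)\,\gamma_0\,I_s(S)\,\beta\, ,
\]
which exceeds $\xi\beta$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The boundary of the cube is $\Ha^d$-null, since $d>n-1$. Apply Lemma~\ref{local} to $A\cap(0,1)^n$ and its height function, and then Lemmas~\ref{coarea} and~\ref{cantor}. This gives
\[
\Ha^d(A)\le\gamma^\ast\sigma_{n,s}\,\beta\le\gamma_{n,s}\,\sigma_{n,s}\,\beta\, .
\]
Sharpness follows from Lemma~\ref{construction}. The sets it provides have positive and finite $\Ha^d$-measure, so their dimension is $d$. Comparing the two bounds also shows that $\gamma^\ast=\gamma_{n,s}$.
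\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec:key}

A long chain in a discretisation of $A$ is not enough for our purpose, because its points may cluster and leave no $\Ha^s$-measure in the limit. We therefore select grid points greedily and reject a point whenever it might create a cluster. Each rejection shows that the height of the selected set grows quickly nearby, and this will force the selected set to contain a long chain.

By scaling, we may assume that the cube is $[0,1]^n$. We may also assume that $\mu(A)>0$. Fix a positive integer $N$, and let $\mathcal D$ be the set of those $z\in[N]^n$ for which the cube $[(z-\1)/N,z/N]$ meets $A$.

We define a function $f:\Z^n\to\Z$ and a set of \emph{selected} points together. Put $f(z)=0$ if $\min z\le0$. Treat the remaining points in increasing order of $\Sigma(z)$, writing $f^-(z)=\max_if(z-e_i)$. Select $z$ if
\begin{equation}\label{rule}
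z\in\mathcal D\quad\text{ and }\quad f^-(z)-f(z-k\1)<k^s\ \text{ for all integers }k\ge1 .
\end{equation}
Put $f(z)=f^-(z)+1$ if $z$ is selected, and $f(z)=f^-(z)$ otherwise. By induction, $f(z)$ is the largest cardinality of a chain of selected points that are all $\le z$. In particular $f$ is monotone. Let $L=\max f$.

\textbf{Claim}: We have $L\ge c_0N^s\mu(A)$, where $c_0=n^{-1}(50\sqrt n)^{-n}$.

\begin{proof}[Proof of Claim]
For each $z\in\mathcal D$ there is $k=k(z)\in[N]$ with
\begin{equation}\label{jump}
f(z)-f(z-k\1)\ge k^s .
\end{equation}
If $z$ is selected, take $k=1$. Otherwise take a value of $k$ that violates~\eqref{rule}. We may suppose that $k\le N$, because $f(z-k\1)=0$ for all $k\ge N$.

Let $\Delta(y)=f(y)-f(y-\1)\ge0$, and let $B(z)$ be the set of lattice points in $z+[-2k,2k]^n$, where $k=k(z)$. For each $a\in\{0\}\times\{0,\ldots,k\}^m$, monotonicity and~\eqref{jump} give
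\[
\sum_{j=0}^{2k-1}\Delta(z+a-j\1)=f(z+a)-f(z+a-2k\1)\ge k^s .
\]
The points $z+a-j\1$ are distinct and lie in $B(z)$. Therefore $\sum_{y\in B(z)}\Delta(y)\ge k(z)^d$.

Go through the boxes $B(z)$ in non-increasing order of size, and keep a box if it is disjoint from those already kept. Let $\mathcal D'$ be the set of centres of the boxes that are kept. All boxes lie in $\{1-2N,\ldots,3N\}^n$. This grid is covered by $n(5N)^m$ lines of direction $\1$, and on each line the values of $\Delta$ add up to at most $L$. Hence
\[
\sum_{z\in\mathcal D'}k(z)^d\le n(5N)^mL\, .
\]
Every point of $\mathcal D$ is within $\ell^\infty$-distance $4k(z)$ of some $z\in\mathcal D'$. So $A$ is covered by the cubes with centre $z/N$ and side $10k(z)/N$, for $z\in\mathcal D'$. The assumption on $\mu$ now gives
\[
\mu(A)\le\left(\frac{10\sqrt n}N\right)^d n(5N)^mL\le c_0^{-1}N^{-s}L\, .\qedhere
\]
\end{proof}

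Let $z^1\le\cdots\le z^L$ be a chain of $L$ distinct selected points. By the maximality of $L$ we have $f(z^j)=j$ for all $j$. Let $i<j$ and $k=\max(z^j-z^i)$. Then $z^j-k\1\le z^i$, and~\eqref{rule} gives
\[
j-i\le f(z^j)-f(z^j-k\1)<k^s+1\le|z^j-z^i|^s+1\, .
\]
Let $\nu_N$ be the measure that gives mass $N^{-s}$ to each point $z^j/N$. Considering the first and the last of these points in a set $U$, we see that
\[
\nu_N(U)\le(\diam U)^s+2N^{-s} .
\]
Let $\nu$ be a weak limit of a subsequence of the measures $\nu_N$, and let $C$ be its support. Then $\nu(U)\le(\diam U)^s$ for all open $U$, and $\nu(C)\ge c_0\mu(A)$ by the Claim. Hence $\Ha^s(C)\ge\alpha_sc_0\,\mu(A)$.

The support of $\nu_N$ lies within distance $\sqrt n/N$ of the compact set $A$, so $C\subset A$. Suppose that two points of $C$ were incomparable. They would have open neighbourhoods $U$ and $U'$ such that no point of $U$ is comparable with a point of $U'$. For some $N$ both neighbourhoods would meet the support of $\nu_N$, which is a chain. This contradiction shows that $C$ is a chain.\qed

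\section{Proof of Theorem~\ref{constants}}\label{sec:constants}

Part~(i) is Lemma~\ref{adm}, because $\gamma_{n,s}=\gamma^\ast_{n,s}$.

For the other parts we project along $\1$ onto the facets $Y_i=\{y\in[0,1]^n:y_i=0\}$. These are the skewed projections of~\cite{EMPR,DM}. Let $S=\partial E$ be a monotone surface and put $T(y)=\inf\{\tau:y+\tau\1\in E\}$. The function $-T$ is monotone and $T(y+\tau\1)=T(y)-\tau$. So $T$ is Lipschitz and $S=\{T=0\}$. The vector $p=-\nabla T$ exists at almost every point of each $Y_i$, and satisfies $p\ge\0$ and $\Sigma(p)=1$. The parametrisation $y\mapsto y+T(y)\1$ of $S$ over $Y_i$ has unit normal $u=p/|p|$ and area element $1/\Sigma(u)=|p|\le1$. Therefore $\Ha^{n-1}(S\cap(0,1)^n)\le n$, and
\begin{equation}\label{graph}
I_s(S)=\sum_{i=1}^n\int_{\{y\in Y_i\,:\,0<T(y)<1-\max y\}}\Phi_s(p(y))\,dy\, .
\end{equation}

\begin{proof}[Proof of (ii)]
When $n=2$, the vector $p$ equals $(t,1)/(1+t)$ for some $t\in[0,1]$, up to the order of its coordinates. So~\eqref{graph} gives the upper bound. If $t$ is a maximiser, then equality holds for the broken line through $(0,1)$, $(\frac1{1+t},\frac1{1+t})$ and $(1,0)$. The derivative of the function being maximised has the sign of $t^2-(1-s)t+s$. For $s\ge3-2\sqrt2$ this polynomial is non-negative, so $t=1$ is the unique maximiser.
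\end{proof}

\begin{proof}[Proof of (iii)]
Let $\phi$ be the standard normal density and let $q=1/(1-s)$. Note that $\|\phi\|_q=(2\pi)^{-s/2}(1-s)^{(1-s)/2}$.

\emph{Upper bound.} Let $k=n-2\ge1$. For a monotone Lipschitz function $g:\R^k\to[0,b]$, H\"older's inequality and Lemma~\ref{lym_fun} give
\begin{equation}\label{hold}
\int_{(0,1)^k}(\min\nabla g)^s\,dz\le b^s\left(\int_{(0,1)^k}(\rho_k\circ\Sigma)^{q-1}\,dz\right)^{1-s}=b^s\,\|\rho_k\|_q\, .
\end{equation}
Split $Y_i$ into $n-1$ parts according to the position $j$ of the largest coordinate. On such a part, write $y_j=w$ and write the coordinates other than $y_i,y_j$ as $wz$, with $z\in[0,1]^k$. Then $dy=w^k\,dz\,dw$. For fixed $w$, let $g(z)$ be $1-w-T(y)$ truncated to the interval $[0,1-w]$. This is a monotone Lipschitz function of $z\in\R^k$. Almost everywhere on the domain of integration in~\eqref{graph} we have $\Phi_s(p)\le(\min p)^s\le w^{-s}(\min\nabla g)^s$. So~\eqref{hold} yields
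\[
\sigma_{n,s}\le n(n-1)\,\|\rho_k\|_q\int_0^1w^{k-s}(1-w)^s\,dw=n\,\Gamma(1+s)\,\frac{\Gamma(n-1-s)}{\Gamma(n-1)}\,\|\rho_{n-2}\|_q\, .
\]
The ratio of Gamma functions is $(1+o(1))n^{-s}$, uniformly in $s$. By the local central limit theorem, the standardised densities $\rho_k$ converge to $\phi$ in $L^\infty$ and in $L^1$, and hence in $L^q$ uniformly in $q$. Thus $\|\rho_{n-2}\|_q=(1+o(1))(12/n)^{s/2}\|\phi\|_q$, and the upper bound follows.

\emph{Lower bound.} We use a staircase that moves from the upper facets of the cube to the lower ones as $\Sigma$ passes through its typical values. Let $V$ be the distribution function of a centred normal variable of variance $a^2>0$. Put $\xi(x)=\sqrt{12/n}\,(\Sigma(x)-n/2)$ and $\Lambda=\{j/n^2:j=0,\ldots,n^2\}$, and define
\[
F(x)=\max_{t\in\Lambda}\Big(t\,V(\xi(x))+\min\{\min x-t,\ \max x-1\}\Big)\, .
\]
This function is continuous and monotone, and $F(x+\tau\1)\ge F(x)+\tau$ for $\tau\ge0$. So $S=\{F=0\}$ is a monotone surface, and it is symmetric in the coordinates.

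Let $y\in Y_1$, put $\ell=1-\max y$, and suppose that $\ell\ge n^{-2}$. At $x=y+T(y)\1$ the equation $F(x)=0$ reads
\[
T(y)+\max_{t\in\Lambda}\big(t\,V(\xi(x))-\max\{t,\ell\}\big)=0\, .
\]
As $0<V<1$, the expression in brackets is strictly increasing for $t\le\ell$ and strictly decreasing for $t\ge\ell$. Its maximum over $\Lambda$ lies in $(-\ell,0)$ and is attained at some $t$ with $|t-\ell|\le n^{-2}$. Hence $0<T(y)<\ell$. For this $t$ and some $l\in[n]$, the point $x$ lies on one of the smooth hypersurfaces $\{x_l+tV(\xi(x))=t\}$ and $\{x_l+tV(\xi(x))=1\}$. There are finitely many such hypersurfaces, and each has the same normal as $S$ at almost every common point. So, for almost every such $y$,
\[
p(y)=\frac{e_l+\eta\1}{1+n\eta}\quad\text{ and }\quad\Phi_s(p(y))\ge\frac{\eta^s}{1+n\eta}\, ,\quad\text{ where }\ \eta=t\sqrt{12/n}\;V'(\xi(x))\, .
\]
Set $\eta=0$ when $\ell<n^{-2}$.

Now let $y$ be uniformly distributed on $Y_1$. Then $\Pr(\ell>\tau)=(1-\tau)^{n-1}$ and $\Sigma(y)=(1-\ell)(1+X)$, where $X$ has density $\rho_{n-2}$ and is independent of $\ell$. So $(n\ell,\xi(y))$ converges in law to a pair $(W,Z)$ of independent variables, with $W$ standard exponential and $Z$ standard normal. Also $|\xi(x)-\xi(y)|\le\sqrt{12/n}\,n\ell$, which tends to $0$ in probability. Consequently $n^{3/2}\eta\to\sqrt{12}\,WV'(Z)$ in law and $n\eta\to0$ in probability.

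Let $n\to\infty$ and $s\to s_0\in[0,1]$ along any sequence. By~\eqref{graph} and Fatou's lemma,
\begin{align*}
\liminf n^{3s/2-1}\sigma_{n,s}&\ge\mathbb E\big[(\sqrt{12}\,WV'(Z))^{s_0}\big]\\
&=\Gamma(1+s_0)\left(\frac6\pi\right)^{s_0/2}\frac{a^{1-s_0}}{\sqrt{a^2+s_0}}\, .
\end{align*}
Letting $a^2$ decrease to $1-s_0$ gives the constant in~(iii). That constant extends to a positive continuous function on $[0,1]$, so the estimate is uniform in $s$.
\end{proof}

\begin{proof}[Proof of (iv)]
Lemma~\ref{lym_fun}, applied to the indicator function of $E$, gives $I_1(S)\le\rho_n(n/2)$. By H\"older's inequality, $\sigma_{n,s}\le n^{1-s}\rho_n(n/2)^s$. The number $\sqrt n\,\rho_n(n/2)$ is the area of a hyperplane section of the unit cube, which is at most $\sqrt2$ by Ball's theorem~\cite{Ball}. Together with~(i), this gives
\[
\gamma_{n,s}\,\sigma_{n,s}\le\sqrt{\pi e}\;n^{1-3s/2}<3n^{1-3s/2} .
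\]
The lower bound follows from~(i) and~(iii) when $n$ exceeds an absolute constant. For the remaining values of $n$, the hyperplane $\{\Sigma=n/2\}$ shows that $\sigma_{n,s}\ge\rho_n(n/2)>0$ for all $s$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

Under the continuum hypothesis, Theorem~\ref{main} fails for arbitrary sets, as a Sierpi\'nski-type construction shows. Take a Borel set $B\subset[0,1]^n$ of dimension $d$ with $\Ha^d(B)=\infty$. List the compact chains as $(C_\iota)_{\iota<\omega_1}$ and the Borel sets of finite $\Ha^d$-measure as $(N_\iota)_{\iota<\omega_1}$. Compact chains have finite length (see~\cite[Theorem~1.4]{MPV}), so they are $\Ha^d$-null. We can therefore pick $x_\iota\in B$ outside $N_\iota\cup\bigcup_{\iota'\le\iota}C_{\iota'}$. The set $A=\{x_\iota:\iota<\omega_1\}$ is contained in no $N_\iota$, so it has infinite $\Ha^d$-measure and dimension $d$. It is Lebesgue null, and it meets each chain in a countable set, because the closure of a chain is a chain. So it satisfies~\eqref{hyp} with $\beta=0$.

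In contrast with the cases $s=0$ and $s=1$, the sharp bound need not be attained. Let $n=2$, $3-2\sqrt2\le s<1$ and $\beta>0$, and suppose that $A$ attains it. Let $h$ be the height function of $A$. By Lemma~\ref{local} and the coarea formula in $BV$ (see~\cite[Theorem~3.40]{AFP}),
\[
\sigma_{2,s}\,\beta\le\int_{(0,1)^2}(\min u)^s\,d|Dh|=\int_0^\beta I_s(\partial\{h>t\})\,dt\, ,
\]
so almost all the surfaces $\partial\{h>t\}$, $0<t<\beta$, are optimal. By~\eqref{graph} and the proof of Theorem~\ref{constants}(ii), an optimal surface coincides with the line $\{x_1+x_2=1\}$ inside the open square. Hence $|Dh|$ vanishes on the rest of the open square. Lemma~\ref{local} then gives $\Ha^{1+s}(A)=0$, a contradiction.

Theorem~\ref{main} expresses the answer to Problem~\ref{prbl} through two constants, neither of which refers to chains. We leave open their exact evaluation.

\begin{problem}
Let $0<s<1$. Evaluate $\gamma_{n,s}$, or its limit as $n\to\infty$, and evaluate $\sigma_{n,s}$ for $n\ge3$. Is the bound of Theorem~\ref{main} attained for some $n\ge2$, $s\in(0,1)$ and $\beta>0$?
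\end{problem}

\end{document}
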